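# Finite-State Synchronizers for Self-Stabilizing Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-stabilization in asynchronous networks of identical finite automata, where a node sees only the set of states present in its neighborhood (the stone age model). We construct a single randomized automaton that almost surely elects a leader and establishes a consistent logical clock. It works on every finite connected graph, from every initial configuration, and under every fair oblivious schedule. Earlier solutions need memory that grows with the diameter, size or degree of the network. As a consequence, a synchronous self-stabilizing algorithm with $q$ states can be run asynchronously with $O(q^2)$ states, where the previous bound was $O(Dq^2)$ for networks of known diameter $D$. The expected stabilization time is bounded in terms of the network size, but we obtain no explicit bound.

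## 1 Introduction

An asynchronous network can imitate a synchronous one by a simple rule: each node keeps a clock modulo a constant and advances it when no neighbor is behind [3, 19]. The rule depends on a correct start. A ring initialized with $0,1,2,0,1,2,\ldots$ never moves, because every node waits for its predecessor. This fault is hard to notice, since locally the ring looks like a long path that is correctly waiting for a slow endpoint.

Recovering from all such faults is the problem of self-stabilizing *asynchronous unison* [10]. Itkis and Levin [14] solved it, together with leader election, using constantly many bits and pointers per node. A pointer, however, lets a node distinguish its neighbors, and its size grows with the degree. The stone age model of Emek and Wattenhofer [13] allows only a fixed finite automaton. In this model, Emek and Keren [12] solved both problems for graphs of bounded diameter. For general graphs, Blin, Gay and Ziccardi [7] recently reduced the memory for *synchronous* leader election to $O(\log\log n)$ bits. They asked whether this is possible for asynchronous schedules under any form of fairness, and whether the required knowledge of $n$ can be relaxed.

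| Work | Task | Memory per node | Knowledge | Schedule |
|---|---|---|---|---|
| Itkis, Levin [14] | leader, clock | $O(1)$ bits and pointers | none | asynchronous |
| Emek, Keren [12] | leader, clock | $O(\log D)$ bits | bound on $D$ | asynchronous |
| Devismes et al. [11] | clock | $O(\log D)$ bits | bound on $D$ | asynchronous, even unfair |
| Blin, Gay, Ziccardi [7] | leader | $O(\log\log n)$ bits | estimate of $\log n$ | synchronous |
| This paper | leader, clock | $O(1)$ bits | none | asynchronous |

**Our contributions.** We show that constant memory suffices for both tasks on all graphs (Theorem 5). This removes the diameter restriction of [12] and answers the two questions from [7]. Randomness is necessary for both tasks as specified below [2, 8], and non-constant lower bounds are known for leader election under unfair schedules [6]. Unlike the earlier algorithms in the table, ours has no polynomial time guarantee.

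The main obstacle is that relative speeds are unbounded. In a synchronous network, any prescribed sequence of coin tosses over a fixed number of rounds has positive probability. Here one round may contain arbitrarily many tosses, so a schedule can make an unwanted local event almost certain. The construction has four parts.

- In Sections 3 and 4 we give a constant-size certificate of acyclicity, based on the Tower of Hanoi, and a finite-state checker for it. The use of aperiodic sequences to expose cycles is due to Itkis and Levin [14]; see also [9].
- In Section 5 we isolate a path for the checker without pointers. Nearly all moves of this process can be undone, which makes it robust against unbounded speeds.
- In Section 6 we repair errors by redrawing labels, and prove that only finitely many redraws occur.
- In Section 7 we use the elected leader to verify the clocks without slowing them down.

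## 2 Background

Throughout, $G=(V,E)$ is a finite connected graph with $n$ nodes and diameter $D$.

**Definition 1 (Stone Age Algorithm [12]).** An algorithm consists of a finite state set and a rule that maps a state and a set of states to a nonempty set of successors. An activated node $v$ reads the set of states occurring in its closed neighborhood $N[v]$ and moves to a uniformly random successor.

We describe rules through independent uniform choices. Recording these choices in the state brings a rule into the above form.

**Definition 2 (Schedule).** A schedule is a sequence of subsets of $V$, fixed in advance, in which every node occurs infinitely often. The nodes of the $t$-th subset are activated simultaneously in step $t$. The schedule splits into *rounds*, the successive shortest segments in which every node is activated.

Each node outputs a leader bit and a clock $c(v)\in\mathbb Z_K$, where $K\ge3$. A *tick* increments $c(v)$. It is *legal* if all neighbors show $c(v)$ or $c(v)+1$. The clocks are *flat* if they have a lift $h\colon V\to\mathbb Z$ with $h\equiv c\pmod K$ and $|h(u)-h(v)|\le1$ on every edge.

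**Observation 3.** *If $c'$ arises from $c$ by simultaneous legal ticks, then $c'$ is flat if and only if $c$ is flat.*

Indeed, when $u$ ticks and its neighbor $v$ does not, $c(v)-c(u)$ passes from $0$ to $-1$ or from $1$ to $0$. Adding or subtracting the indicator of the ticking nodes therefore converts one lift into the other.

**Definition 4 (Legitimate Configuration).** A configuration is legitimate if the following hold in every execution starting from it, whatever the schedule and the random choices.

1. One and the same node is always the only leader.
2. The clocks are flat, every activated node ticks if this is legal, and clocks change in no other way.

The set of legitimate configurations is closed under transitions. By condition 2, the minimum of the lift grows in every round. Hence every node ticks at least $i$ times in $D+i$ rounds, which is the liveness condition of [12].

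**Theorem 5 (Finite-State Stabilization).** *For every $K\ge3$ there is a stone age algorithm with $O(K^2)$ states that almost surely reaches a legitimate configuration, for every graph, initial configuration and schedule. The expected number of rounds is bounded by a function of $n$ and $K$.*

**Turns.** Each node has a register $r\in\mathbb Z_6$. At every activation it also draws a fresh *guard* in $\mathbb Z_6$ and a fresh *tag* in $\{0,1\}$. An activation of $v$ is a *turn* if all guards it reads in $N[v]$ equal $r(v)$. The rules in Sections 3–6 apply only at turns. Thus neighbors with different values of $r$ never apply them simultaneously.

Choose infinitely many activations of $v$ separated by full rounds. The guards and tags read at these activations are independent and uniform. Almost surely, then, every node reads every pattern of guards and tags infinitely often. We assume this from now on.

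## 3 Tower of Hanoi Labels

**Definition 6 (Labeling).** A label is a tuple $(r,p,f,t,\ell)\in\mathbb Z_6\times\mathbb Z_2^4$ with $p=0$ whenever $r$ is odd. Let $\Lambda$ be the set of labels. Nodes with $\ell=1$ are *roots*, and $\ell$ is the leader bit. Neighbors with $r(v)=r(u)+1$ form an *arc* from the *parent* $u$ to the *child* $v$. A labeling is *consistent* at $v$ if

- $r(u)-r(v)\in\{-1,0,1\}$ for every neighbor $u$,
- $v$ is a root exactly when it has no parent, and
- $t(v)=t(u)+p(v)$ for every parent $u$.

A node reports a *label error* if the labeling is inconsistent there.

Consider three *pegs* indexed by $\mathbb Z_3$. A label carries an opening bracket on peg $r+(-1)^p$, a closing bracket on peg $r-(-1)^p$, and nothing on peg $r$. In a word of labels, brackets are matched separately on each peg. Matched positions $x<x'$ form a *bad pair* unless
$$f(x')\ne f(x)\qquad\text{and}\qquad f(x)=0\ \Longrightarrow\ t(x')\ne t(x).\tag{1}$$
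A directed path is *bad* if its ends form a bad pair. It is *induced* if there are no other arcs between its nodes.

For $x=2^k(2i+1)\ge1$, let $\lambda_x$ be the label with
$$r=x\bmod6,\qquad p=k\bmod2,\qquad f=i\bmod2,\qquad t=\sum_{1\le y\le x}p(\lambda_y),$$
and with $\ell=1$ only for $x=1$. The *canonical labeling* with root $\rho$ gives $v$ the label $\lambda_{d(v)+1}$, where the *depth* $d(v)$ is the distance from $\rho$.

**Example 7.** Read a closing bracket as lifting a disk and an opening bracket as placing it. Then $\lambda_1,\ldots,\lambda_7$ are the moves $0\to2$, $0\to1$, $2\to1$, $0\to2$, $1\to0$, $1\to2$, $0\to2$ of the Tower of Hanoi sequence [1]. A matched pair consists of two consecutive moves of one disk.

**Proposition 8 (Aperiodicity).** *A canonical labeling is consistent and has no bad path. In any consistent labeling, every directed cycle contains a bad path that omits at least one node of the cycle.*

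The proof is in the Appendix. A shortest directed cycle has no additional arcs between its nodes. Hence a consistent labeling with a directed cycle has an induced bad path.

## 4 Checking a Path

The checker runs on *selected* nodes, whose labels stay fixed while they are selected. For now we need only one property of selection:

**(S)** A node never becomes selected while it has a selected child.

On each peg, an opening bracket repeatedly sends its label to its partner, paced by an alternating bit [5]. It also forwards the messages of the enclosing pair. A node never waits for room to store a message, so full buffers cannot cause a deadlock. Lost data is replaced by an erasure symbol $\times$.

**Boxes.** A *packet* consists of a *toggle* in $\{0,1\}$ and a *content* in $\{\varepsilon,0,1,\times\}$, where $\varepsilon$ means empty. A *box* holds one packet. *Collecting* reads this packet and empties its content. *Posting* a packet overwrites the toggle and adds the new content. If both contents are nonempty, a *collision* occurs and the result is $\times$.

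**Arcs.** On each peg, a selected node has a left port facing its parents and a right port facing its children. Each port has an outbox. The node displays two bits $\alpha,\beta$, three forward packets and three backward packets. At its turn it applies the following rules.

1. Suppose it has selected parents, and all display the same forward packets and the same bit $\alpha$, different from its own $\beta$. It receives those packets at its left ports and flips $\beta$. It then collects and displays the packets of its left outboxes.
2. Suppose it has selected children, and each has $\beta$ equal to its own $\alpha$. It receives the backward packets of one child, chosen by a fixed order on states, and flips $\alpha$. It then collects and displays the packets of its right outboxes.

**Nodes.** On the peg where it has no bracket, a node posts each received packet to the opposite outbox. For a bracket, the *inner* port is the right port if the bracket opens and the left port if it closes. The other port is *outer*. Fix a numbering of all pairs (label, packet) by $0,\ldots,M-1$. The *frame* for number $m$ is the word $0^m1$. A bracket has the following components.

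- A *hold box*, to which packets received at the outer port are posted.
- A *sender*, which produces frames one bit at a time, on request. To begin a frame, it collects from the hold box and encodes this packet together with the node's label.
- A *decoder*, which reads the contents received at the inner port. It accepts each factor $10^m1$, called a *complete frame*, as number $m\bmod M$, and posts the encoded packet to the outer outbox. On reading $\times$, it posts $\times$ there without changing the toggle.

When a packet with toggle $b$ arrives at the inner port, let $b'=1-b$ for an opening bracket and $b'=b$ for a closing one. If $b'$ differs from the toggle of the inner outbox, the node posts $b'$ there with the sender's next bit.

A closing bracket reports a *path error* when it accepts a frame whose label violates (1) with its own. A newly selected node starts with all contents empty, its senders between frames, and its decoders having read nothing. All this takes constant memory.

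To state soundness, define a *history path* of a selected node $v$ at a given time. If $v$ has received no forward packets since it became selected, the path is $v$ alone. Otherwise take a parent $u$ that was selected at the last reception, and append $v$ to a history path of $u$ at that earlier time. By (S), $u$ was selected throughout these receptions of $v$.

**Lemma 9 (Soundness).** *Suppose every node on a history path of $v$ was initialized when it became selected, and the labels on this path contain no bad pair. Then $v$ has reported no path error since it became selected.*

*Proof.* Fix a peg. We define when a word over $\{0,1,\times\}$ is *honest* for a list of labels. For the empty list, it must contain no bit. For a list $(s,\sigma)$, consider any $\times$-free factor. All its complete frames must carry the label $s$, and their contents must form a word honest for $\sigma$.

Honesty is a condition on each $\times$-free factor. It survives taking factors, replacing factors by $\times$, and joining words with $\times$ between them. In particular, boxes preserve it.

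Arcs preserve it as well. Between two receptions by a child, a parent that remains selected flips $\alpha$ exactly once. The child therefore receives a factor of the word collected by that parent.

We claim that each node on the history path posts to its right outbox a word honest for the list of currently unmatched opening brackets, innermost first. The first node has received nothing, so its input is honest. A node without a bracket passes its input on. An opening bracket with label $s$ turns a word honest for $\sigma$ into one honest for $(s,\sigma)$. A closing bracket reverses this and accepts only frames with label $s$. If the list is empty, it accepts no frame. The claim follows by induction, and $v$ accepts only the label of its partner. ∎

**Lemma 10 (Completeness).** *Let $v_1\to\cdots\to v_k$ be a bad path that stays selected. Suppose that, for each $i<k$, $v_{i+1}$ is the only selected child of $v_i$ and $v_i$ is the only selected parent of $v_{i+1}$. If every node has infinitely many turns, then $v_k$ reports an error, whatever the initial checker states.*

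*Proof.* Call a connection from a box to a receiver *faithful* if it collects infinitely often and, from some time on, delivers exactly the collected packets in order. On each arc of the path, rules 1 and 2 alternate, so arcs are faithful in both directions. We show by induction on nesting that each matched pair faithfully connects either hold box to the opposite outer outbox.

By induction, the inner ports of the pair are joined in a closed loop of boxes and faithful connections. Wait until all these connections deliver correctly. List the boxes and packets in transit in their order around the loop. Call an entry *fresh* if its toggle differs from that of the entry ahead. Reverse this comparison immediately before the inner outbox of the opening bracket. The number of fresh entries is then odd.

Collecting creates a packet that takes over the content and freshness of its box. Delivery merges a packet with the next box, and the result is fresh exactly when one of the two was fresh and the other was not. At either end of the pair, the packet's content first goes to the decoder. It is replaced by a new bit if the packet is fresh, and by $\varepsilon$ otherwise.

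The number of fresh entries never increases, so eventually no two of them merge. From then on, the number of entries that are nonempty but not fresh never increases, and every collision decreases it. Thus collisions eventually stop. At least one fresh entry circulates forever, so both senders produce infinitely many bits. Each decoder eventually receives these bits without loss and accepts every subsequent frame.

This completes the induction. In particular, $v_k$ accepts the label of $v_1$. ∎

Suppose that the path has no arcs to other selected nodes. Then the error occurs within $T$ *sweeps*, where a sweep is a shortest period giving each path node a turn and $T$ is the number of checker configurations on the path. Otherwise a configuration would repeat between sweeps, giving an infinite run without error.

## 5 Selecting a Path

We begin with a lemma that limits what an oblivious schedule can force. It is related to Lorenz's results on products of stochastic matrices with symmetric zero patterns [17], but permits irreversible transitions.

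Let $\Omega$ be a finite partially ordered set and $A$ a finite alphabet. For each $a\in A$, let $P_a$ be a stochastic matrix on $\Omega$ with positive diagonal. Write $P_w$ for the product along a word $w$. For $W\subseteq A$, a *$W$-step* is a transition of positive probability under a letter of $W$. A state is *$W$-minimal* if no $W$-step strictly decreases it. A word over $W$ splits into *$W$-blocks*, the successive shortest factors containing every letter of $W$, and a remainder.

**Lemma 11 (Holding).** *Let $\mathcal F\subseteq\Omega$. Assume that, for every $W$, whenever a $W$-minimal state $y$ is reachable from $x$ by $W$-steps,*

- *(H1) $y\le x$, and*
- *(H2) if $x\in\mathcal F$, some sequence of $W$-steps inside $\mathcal F$ leads from $y$ to $x$.*

*Then there is $\eta>0$ with the following properties.*

- *(a) $P_w(x,x)\ge\eta$ for every word $w$ and every $x\in\mathcal F$.*
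- *(b) If $z$ is reachable inside $\mathcal F$ from every $A$-minimal state, then $P_w(x,z)\ge\eta$ for every $x\in\Omega$ and every $w$ with at least $2|\Omega|$ $A$-blocks.*

*Proof.* We prove (a) together with

(c) for every $x\in\Omega$, the state after $w$ is at most $x$ with probability bounded below independently of $w$.

We use induction on the size of the set $W$ of letters in $w$. The empty word is trivial. Let $\delta$ be the least positive matrix entry and $m=|\Omega|$. Any factor of a $W$-block or of the remainder is a word on fewer letters, followed by at most one letter. Hence (a) and (c) hold for such factors with a common bound $\theta>0$.

Within one block, either of the following has probability at least $\delta\theta^2$.

- From a state that is not $W$-minimal, end strictly lower. Apply (c) until the letter of a decreasing step occurs. Take that step, or stay put if the state is already lower, and apply (c) again.
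- Perform a prescribed $W$-step inside $\mathcal F$. Apply (a) before and after its letter.

If $w$ has fewer than $2m$ blocks, apply (a) or (c) to each piece. Otherwise consider only the last $2m$ blocks and the remainder. Within $m$ blocks we can descend to a $W$-minimal state $y$. For (c), use (H1) and stay at or below $y$. For (a), follow a path from (H2), which takes at most $m$ further blocks, and then return to $x$ after each remaining piece. Both events have probability at least $(\delta\theta^2)^{2m+1}$.

The same argument, with $W=A$ and a path to $z$, proves (b). ∎

**The selection process.** Each node has a *phase* in $\{0,\ldots,5\}$ and is selected if its phase is positive. An arc is *valid* if one end is unselected or its pair of phases (parent, child) belongs to
$$\Gamma=\{(2,1),(3,1),(3,2),(3,3),(3,4),(4,4),(5,4),(5,5)\}.$$
The set $\Gamma$ is a chain in the product order. Its pairs determine which end of an arc may advance next, as in flip automata networks [4]. Here moves can also be undone, as in kinetically constrained spin models [15].

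A node in phase at least $3$ has a *crowded* flag, which is off when it enters this range. At its turn, a node chooses uniformly among four actions.

- *Stay* does nothing.
- *Up* and *down* change the phase by one, provided all incident arcs are valid both before and after. A move between $0$ and $1$ also requires that no parent is in phase $3$.
- *Test* makes a selected node *abort* to phase $0$ if it lies on an invalid arc, has a crowded parent, or has two selected parents with different tags. Otherwise, a node in phase at least $3$ becomes crowded if it has two selected children with different tags.

A node can become selected only if it has no selected child and all its selected parents are in phase $2$. This gives (S). No action creates an invalid arc or a selected directed cycle.

A *static run* is an execution with a fixed labeling in which reported errors have no effect. Conditional on all guards and tags, its turns form a fixed word over the alphabet $A$ of pairs (node, tags read). Every letter occurs infinitely often. Simultaneous turns can be listed in any order, since no arc joins their nodes.

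Let $\Omega$ consist of the assignments of phases and flags with no selected directed cycle. Write $y\le x$ if, at every node, $y$ has a lower phase, or has the same phase and is crowded whenever $x$ is.

For an induced path $v_1\to\cdots\to v_k$, consider the following $5k$ up-moves, where $v{:}j$ raises $v$ to phase $j$:
$$v_1{:}1,\ v_1{:}2,\quad \big(v_{i+1}{:}1,\ v_i{:}3,\ v_{i+1}{:}2\big)_{i=1}^{k-1},\quad v_k{:}3,\quad v_k{:}4,\ldots,v_1{:}4,\quad v_1{:}5,\ldots,v_k{:}5.\tag{2}$$
They can be made in this order from the configuration $x_0$ in which nobody is selected. Let $x_j$ be the result of the first $j$ moves.

**Lemma 12 (Undoing).** *The set $\mathcal F=\{x_0,\ldots,x_{5k}\}$ satisfies (H1) and (H2), as does $\{x_0\}$. The only $A$-minimal state is $x_0$.*

*Proof.* An up-move $v{:}j$ *stands* as long as the phase of $v$ has stayed at least $j$. We first show:

(∗) Suppose a parent or child $u$ had phase $a\ge1$ when $v{:}j$ was made. While this move stands, $u$ cannot make a down-move from $a$.

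If $a,j\ge2$, such a move would give two incomparable pairs in $\Gamma$. If $j=1$, then $u$ is a parent with $a=2$, and no pair in $\Gamma$ starts with $1$. If $a=1$, then $u$ is a child and $j=3$. It cannot leave while its parent has phase at least $3$.

*Condition (H1).* Suppose some up-move made since $x$ still stands, and let $v{:}j$ be the latest. Then $v$ has phase $j$. Any currently selected parent or child has stayed at or above its present phase since that move. By (∗), it has the same phase as it had then. So $v$ can move down. In a $W$-minimal state, therefore, no new up-move stands. Every phase is at most its initial value, and a node at its initial phase has never been lower or lost its initial flag.

*Condition (H2).* Start from $x_j$, and call the first $j$ moves of (2) *original*. We claim that the standing original moves always form a prefix of (2).

Consecutive moves of (2) belong to the same node or to adjacent nodes. By (∗), a down-move can remove only the last standing original move.

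Now suppose $v_i$ aborts while its original move $v_i{:}1$ stands. All arcs are valid. By (S), and because the path is induced, its only possible selected parent is $v_{i-1}$. That parent must be crowded, so it has had a selected child outside the path. When this child became selected, $v_{i-1}$ had phase at most $2$. Hence no original move $v_{i-1}{:}3$ stands. This move directly follows $v_i{:}1$ in (2), so the abort removes only the last standing original move. The claim follows.

In a $W$-minimal state only original moves stand, so the phases are those of some $x_i$ with $i\le j$. No node is crowded, since a node whose original move to phase $3$ stands has never had a second selected child. Each missing move was removed by its own node, using a letter of $W$. We can therefore redo the missing moves in order by $W$-steps.

*Minimal states.* In an $A$-minimal state all arcs are valid and no selected node has two selected parents. We use acyclicity to exclude the positive phases. A node in phase $5$ with no child in phase $5$ could move down, so phase $5$ is absent. A node in phase $4$ with no parent in phase $4$ could then move down, so phase $4$ is absent too.

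If some phase is at least $2$, take such a node whose selected children all have phase $1$. It can move down unless it has phase $2$ and a selected child. In that case the child can move down. Finally, if all phases are at most $1$, any selected node can move down. ∎

**Proposition 13 (Detection).** *Consider a static run with a consistent labeling. If there is an induced bad path, an error is almost surely reported. If the labeling is acyclic, then almost surely at some time no node is selected.*

*Proof.* First suppose that a directed cycle $C$ stays selected forever. An action enabled at infinitely many turns is almost surely taken. An invalid arc of $C$ would remain invalid and cause an abort. So its arcs are valid, and by the form of $\Gamma$ all its phases are always at least $3$.

Nodes of $C$ consequently gain no selected parents or children. A permanent second parent would cause an abort. A permanent second child would make a node crowded forever, and its child on $C$ would abort. Thus eventually each node of $C$ has just one selected parent and one selected child. Proposition 8 and Lemma 10 give an error.

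Otherwise the process eventually stays in $\Omega$. Fix an induced bad path. By Lemma 11(b), from any time the process reaches $x_{5k}$ at a suitable later time with probability at least $\eta$.

Consider a sweep starting in $x_{5k}$. Before its last turn, some path node has not moved, so its original move to phase $5$ stands. By the prefix property, all path nodes have stayed in phase at least $4$. They have gained no selected parents or children. By Lemma 11(a), with probability at least $\eta/4$ the state is $x_{5k}$ both before and after the last turn.

The path thus stays selected and isolated for $T$ sweeps with probability at least $(\eta/4)^T$, and this produces an error. Repeating the attempt proves the first claim. The second follows from Lemma 11(b) with $z=x_0$. ∎

## 6 Electing a Leader

Proposition 13 exposes directed cycles. We add two tests, one for multiple roots and one for incorrect depths, and then describe how errors are repaired.

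**Colors.** A node may hold a color $0$ or $1$. At its turn it chooses uniformly to stay, erase its color, take $0$, or take $1$. A change is allowed only if no child is colored. To take a color, the node must be uncolored, and it must be a root or have a parent of that color. It reports a *color error* if it and a neighbor hold different colors.

**Lemma 14 (Unique Root).** *Consider a static run with a consistent acyclic labeling. If there are several roots, a color error is almost surely reported. If there is one root, the run almost surely reaches a configuration after which color errors are impossible.*

*Proof.* Order colorings by erasure. Let $\mathcal F$ contain those in which each colored non-root has a parent of the same color. Among colors taken since the start and still present, the latest can be erased. This gives (H1). The set $\mathcal F$ is closed, and every move inside it can be undone by the same node, which gives (H2). By acyclicity, only the empty coloring is $A$-minimal.

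By Lemma 11(b), the run almost surely enters $\mathcal F$. With one root, all colors then agree forever. With several roots, color all nodes in topological order, giving two roots different colors. Since $G$ is connected, some edge has differently colored ends. Apply Lemma 11(b) repeatedly to this coloring, with words ending just before a step in which an end of that edge has a turn. ∎

**Waves.** We use a variant of broadcast with feedback [20]. Each node has a wave bit, a command, a *done* flag, an answer bit and a report bit. At its turn it applies the first possible rule.

1. A done root flips its wave bit, chooses and executes its next command, and becomes not done.
2. A non-root whose parents all have the opposite wave bit flips its bit, adopts and executes their command, and becomes not done. If their commands disagree, it uses the command *Clear*.
3. A node that is not done becomes done if all its children have its wave bit and are done. Its report becomes the OR of their reports and its answer to its last command.

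A *wave* is the period from one flip of the root to the next. It is *complete* if every node executes the root's command exactly once, after all its parents, and the root's report is the OR of all answers.

**Lemma 15 (Waves).** *A static run with a consistent acyclic labeling and one root reaches a configuration after which every wave is complete, in every continuation. The root flips infinitely often.*

The proof is in the Appendix. The root works in *passes*. A pass starts with *Clear*, repeats *Grow* until the report is $0$, and ends with the clock commands of Section 7. Those commands take finitely many complete waves from any state.

Each node may have an *age* in $\{0,1,2,3\}$, which every command other than *Grow* erases. On *Grow*, an existing age is incremented, up to $3$. A node without an age takes age $0$ if it is a root, or if some parent has age $1$ and is not done. The answer is $1$ if the age changed. A node of age $0$ reports an *age error* if it has a neighbor of age $3$.

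**Proposition 16 (Static Runs).** *Almost surely, a static run either reports an error or reaches a configuration after which no error is possible. In the latter case there is a single root $\rho$, and $r(v)\equiv r(\rho)+d(v)\pmod 6$ for all $v$.*

*Proof.* Suppose no error is reported, and discard the null events above. The labeling is consistent. It is acyclic by Propositions 8 and 13, and has one root $\rho$ by Lemma 14.

Eventually all waves are complete. Ages can increase only finitely often during *Grow*, so a new pass begins. Let $j(v)$ be the length of a shortest directed path from $\rho$ to $v$. In this pass, $v$ takes age $0$ in *Grow* wave number $j(v)+1$. If a neighbor had $j(u)\le j(v)-3$, then $v$ would report an error by its next flip. So $|j(u)-j(v)|\le2$ on edges. Since $r-j$ is constant modulo $6$, consistency improves this bound to $1$. Hence $j=d$.

Every arc now increases the depth by one, so all directed paths are induced. By Proposition 13, none is bad, and at some time no node is selected. After that time, Lemma 9 excludes path errors in every continuation. Lemma 14 excludes color errors. In complete passes neighboring ages differ by at most $2$, which excludes age errors. ∎

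**Repair.** Errors cause labels to be resampled, in the spirit of [18]. Each node is *normal*, *alarmed*, *warned* or *blank*. Only normal nodes can be selected. At its turn a node applies the rule for its status.

- **(R1)** A normal node with an alarmed neighbor or a warned child becomes warned.
- **(R2)** A normal node whose neighbors are all normal runs the label test, checker, selection, color and wave rules. If it reports an error, it becomes alarmed.
- **(R3)** An alarmed node with no normal neighbor becomes blank. So does a warned node with no normal parent.
- **(R4)** A blank node with no alarmed or warned neighbor makes a *draw*. It takes a uniformly random label, erases its color and its age independently with probability $1/2$ each, and becomes normal.

Leaving the normal status sets the phase to $0$. All other registers change only as stated.

**Lemma 17 (Finite Repair).** *Almost surely there are only finitely many draws.*

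*Proof.* We specify a favorable outcome for each draw and show that only boundedly many draws can occur while all are favorable.

Fix a time $t_0$ and a node $\rho$. A node is *old* until its first draw after $t_0$, and *new* afterwards. A color or age taken by a new node is *genuine* if that node is $\rho$, or if a parent permitting the move holds a genuine color or age, respectively. Incrementing an age preserves genuineness.

A draw is *lucky* if it gives the canonical label with root $\rho$, and keeps the color and the age exactly when they are genuine. Given the past, this has probability $\epsilon=1/(4|\Lambda|)$. Consider an execution in which every draw after $t_0$ is lucky. Arcs between new nodes then increase the depth by one.

*Step 1: genuine values never conflict.* A node cannot erase its color by (R2) while a child is colored, and lucky draws keep genuine colors. So each genuinely colored node other than $\rho$ has a parent with the same genuine color. All genuine colors therefore agree.

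For ages, call a new node *tracked* if it is $\rho$ or has ever taken a genuine age. In the latter case its *guide* is a parent from which it first did so. Let $\nu(\rho)$ count the flips of $\rho$ since it became new. Any other node receives its guide's number $\nu$ when it becomes tracked, and increments this number at later flips. For a node $v$ with guide $u$, the following hold:

- either $\nu(v)=\nu(u)$, or $\nu(v)=\nu(u)-1$ and $v$ is done;
- their wave bits agree exactly in the first case;
- if $u$ is done, then $\nu(v)=\nu(u)$ and $v$ is done.

These statements hold initially because $u$ is not done. Wave rule 3 preserves them, since it is applied only when all neighbors are normal. Flips preserve them because a tracked node flips only when done, and a non-root only when behind its guide.

Thus all numbers lie in $\{\nu(\rho)-1,\nu(\rho)\}$, and tracked nodes with equal wave bits have equal numbers. Also, a tracked node executes *Grow* at number $\nu$ only if $\rho$ did. By induction, a genuine age equals
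$$\min\{3,\ \nu(v)-b-d(v)\},$$
where $b$ starts the root's run of consecutive *Grow* commands containing $\nu(v)$. Genuine ages present at the same time share the same $b$. On neighbors they therefore differ by at most $2$.

*Step 2: errors trace back to old nodes.* A *life* of a node runs from $t_0$, or from a draw, until the node is next blank. Old lives are *dirty*. A new life becomes dirty when the node applies (R2) while it has a dirty parent.

If a new node $v$ reports an error, then $v$ or one of its normal neighbors is dirty. For a label error, some neighbor must be old. For a color or age error, Step 1 gives a value that is not genuine. Its holder is old or took it from a dirty parent in its current life. Finally, if $v$ is not dirty, all nodes on its history path were new at the relevant times. They were initialized on selection and have canonical labels, so Lemma 9 excludes a path error.

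*Step 3: counting lives.* Charge a dirty new life of $v$ to the parent's life that made it dirty. By (R3), that life stops being normal before $v$ becomes blank. Hence $v$ charges it at most once. It is either an old life or a dirty life at depth $d(v)-1$. Induction on depth bounds the number of dirty lives by a function of $n$.

By Step 2, a new life of $v$ that becomes alarmed is dirty or can be charged to a dirty normal neighbor. Again, (R3) ensures that $v$ charges each life at most once. So the number of alarmed lives is bounded.

Charge a warned new life of $v$ to the life that triggered (R1). By (R4), that life ends before $v$ draws again. It is old, alarmed, or a warned life at depth $d(v)+1$. Downward induction on depth bounds the warned lives too.

Consequently there is $N=N(n)$ such that an execution with only lucky draws has at most $N$ draws. The variable $\epsilon^{-\#\text{draws}}\cdot\mathbf 1[\text{all draws lucky}]$ is a martingale with mean $1$, bounded by $\epsilon^{-N}$. Thus, given any history up to $t_0$, the probability of finitely many draws is at least $\epsilon^N$. Lévy's zero–one law shows that this event has probability $1$. ∎

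**Theorem 18 (Leader Election).** *Almost surely the algorithm reaches a configuration after which, in every continuation, all nodes stay normal, the labeling is fixed, and all waves are complete. This labeling has one root $\rho$ and satisfies $r\equiv r(\rho)+d\pmod6$.*

*Proof.* After the last draw, each status changes at most twice more. Consider the final statuses. An alarmed or warned node would either satisfy (R3) or have a neighbor satisfying (R1), so there is none. A blank node would then satisfy (R4). Hence eventually all nodes are normal and no error is reported.

From any time at which all nodes are normal, the execution coincides with a static run until the first error. Apply Proposition 16 and Lemma 15 to each of the countably many possible starting times and configurations. ∎

## 7 Simulating Synchronous Algorithms

It remains to make the clocks flat. At every activation, whether or not it is a turn, a node ticks if this is legal and it is not *frozen*. It also has a register $s$, which is empty or holds a snapshot of its clock. A full pass of the root consists of the following commands.

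1. *Clear.* Unfreeze and empty $s$.
2. *Grow*, repeated as in Section 6.
3. *Snap.* If $s$ is empty, set $s:=c$.
4. *Relax*, repeated until the report is $0$. A non-root ticks $s$ once if all snapshots in its closed neighborhood exist and this tick is legal for $s$. It answers whether it ticked.
5. *Check.* Answer $1$ if, for some neighbor $u$, the differences $s(u)-s(v)$ and $r(u)-r(v)$ are not the same element of $\{-1,0,1\}$.
6. *Freeze*, only if *Check* reported $1$. Set $c:=0$ and become frozen.

As in the snapshots of Lai and Yang [16], a node may record early. If its command is *Grow*, its register $s$ is empty, and it sees a snapshot at any activation, it sets $s:=c$. A snapshot always records the value before that activation's tick.

The *Relax* loop ends from any state. Indeed, a node can tick at most twice while a neighbor does not, and the root never ticks $s$.

*Proof of Theorem 5.* The registers $c$ and $s$ contribute $O(K^2)$ states, and all others have constant size. Wait for the configuration of Theorem 18 and consider the next full pass. After *Clear*, nobody is frozen and there are no snapshots. Let $c_0$ be the clocks when the root executes *Snap*.

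From that moment, keep only the ticks that each node makes before its recording step. At such a tick no neighbor has recorded yet, so the tick remains legal when all the other ticks are omitted. Hence the snapshot arises from $c_0$ by legal ticks. So does its value after *Relax*. By Observation 3, this final value is flat exactly when $c_0$ is.

Suppose it is flat, with lift $h$. No non-root can tick, so each has a neighbor whose lift is lower by one. Following such neighbors leads to $\rho$. This gives $h(v)\ge h(\rho)+d(v)$, and flatness gives equality. Therefore *Check* reports $0$. Conversely, if *Check* reports $0$, then $s\equiv s(\rho)+d$ is flat.

Thus *Freeze* is issued exactly when the clocks are not flat, and it makes them all zero. After the next *Clear* the clocks are flat, nobody is frozen, and no continuation contains another *Freeze*. The configuration is legitimate.

For the time bound, fix $G$ and $K$. Let $\mathcal M$ be the closure of the set of transition matrices of single rounds, which is compact. For a configuration $x$ and a sequence in $\mathcal M^{\mathbb N}$, let $F_m$ be the probability of not being legitimate after its first $m$ matrices. The functions $F_m$ are continuous and decrease with $m$.

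They tend to zero pointwise. To see this, approximate the $i$-th matrix by an actual round within $\gamma2^{-i}$ in total variation. The resulting schedule stabilizes almost surely, so $\lim F_m\le\gamma$ for every $\gamma>0$. By Dini's theorem, $F_m\le1/2$ everywhere for some $m$. The expected stabilization time is then at most $2m$ rounds. Finally, there are only finitely many graphs on $n$ nodes. ∎

**Corollary 19 (Synchronizer).** *For every synchronous stone age algorithm with $q$ states there is an asynchronous one with $O(q^2)$ states that, from every configuration and on every graph, almost surely eventually simulates it from some configuration. From then on, every node performs at least $i$ simulated steps in any $D+i$ rounds.*

*Proof.* We combine Theorem 5 for $K=3$ with the standard simulation [19]. Each node stores a current and a previous simulated state, and performs one simulated step at each tick. It reads the current state of neighbors with its own clock value and the previous state of neighbors that are ahead.

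Once the configuration is legitimate, choose a lift $h$ and let $H$ be its maximum. For $j\ge H$, let $y_j(v)$ be the current simulated state of $v$ while $h(v)=j$. Then $y_{j+1}$ is obtained from $y_j$ by one synchronous step. The clocks do not depend on the simulated random choices, so these steps have the correct distribution. ∎

**Open question 1.** Can a finite-state algorithm stabilize in polynomially many rounds under every fair oblivious schedule?

**Open question 2.** Does Theorem 5 hold when the schedule may depend on earlier coin tosses?

## Appendix: Omitted Proofs

**Proof of Proposition 8.** Consider a word of labels, indexed by an interval of integers, with $r(x)=x\bmod6$ and $t(x)=t(x-1)+p(x)$. Suppose there are nested residue classes $\mathbb Z=P_0\supset\cdots\supset P_{k+1}$, with $P_j$ of modulus $2^j$, such that $p\equiv j\pmod2$ on $P_j\setminus P_{j+1}$ for $j\le k$. Say that these positions have *level* $j$. A position $z$ of level $j$ opens on peg $z+2^j$ and closes on peg $z-2^j$.

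*Claim.* A position $x$ of level $k$ is matched with $x'=x+2^{k+1}$. With $y=x+2^k$, we have $t(x')-t(x)\equiv p(y)+k\pmod2$.

We use induction on $k$. The position $x$ opens on peg $y$, the position $x'$ closes on it, and $y$ has no bracket on it. Every other $z\in(x,x')$ has some level $j<k$.

If $z$ opens on this peg, then $z+2^j\equiv y\not\equiv x'\pmod3$. The number $z+2^j$ is the first element of $P_{j+1}$ after $z$, and $x'\in P_{j+1}$. Hence $z+2^j\le x'-2^{j+1}$, and the partner $z+2^{j+1}$ lies before $x'$. Symmetrically, a closing bracket on this peg has its partner after $x$. The brackets between $x$ and $x'$ are thus balanced, so $x$ and $x'$ are matched.

Translation by $2^k$ preserves all levels below $k$. The sums of $p$ over $(x,y)$ and $(y,x')$ therefore cancel modulo $2$, leaving $p(y)+p(x')$. This proves the claim.

A canonical labeling is consistent by construction. For the word $(\lambda_x)$ take $P_j=2^j\mathbb Z$. The position $x=2^k(2i+1)$ is matched with $2^k(2i+3)$, so $f$ changes. If $i$ is even, then $y=2^{k+1}(i+1)$ has level $k+1$, so $t$ changes as well. Hence there is no bad pair.

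Now unroll a directed cycle of length $L$ into a periodic bi-infinite word. The length $L$ is a multiple of $6$. Every matched pair satisfies $x'-x<L$. Otherwise the opening bracket at $x+L$ would lie strictly between $x$ and $x'$, while its partner $x'+L$ would not.

The hypothesis of the claim holds for $k=0$ with $P_1=2\mathbb Z$. Suppose it holds for $k$ and no pair of level $k$ is bad. Then $f$ alternates along level $k$. By (1), $p(x+2^k)\equiv k+1$ whenever $x$ has level $k$ and $f(x)=0$. These midpoints form one of the two classes modulo $2^{k+2}$ in $P_{k+1}$. Taking the other class as $P_{k+2}$ gives the hypothesis for $k+1$.

Since matched pairs have bounded length, this cannot continue forever. So there is a bad pair with $x'-x=2^{k+1}<L$. Both numbers are even, and the corresponding path has at most $L-1$ nodes. ∎

**Proof of Lemma 15.** If the root stopped flipping, all nodes would permanently acquire its wave bit, in topological order. They would then become done in reverse order, and the root would flip again. So the root becomes done infinitely often with each wave bit. If a node has this property, then each of its children is seen done infinitely often with each bit, and has the property too. Thus all nodes flip infinitely often.

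Call a node *reliable* if it is not done, or if all its descendants have its wave bit and are done. Suppose the children of $v$ are reliable from some time on. Then $v$ is reliable from its next flip on. Indeed, when it becomes done, all its descendants have its bit and are done. None of them can flip before $v$ does, since each has a parent with its own bit. By induction from the sinks, all nodes eventually become reliable. The same argument shows that they remain so in every continuation.

At each subsequent flip of the root, all nodes have the old bit. By induction in topological order, each flips at most once in the ensuing wave, after all its parents, and adopts the root's command. By reliability, each has flipped before the root becomes done. A node computes its report only after all its children have computed theirs in this wave. The root's report is therefore the OR of all answers. ∎
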